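\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\PZ}{\mathbb{P}}
\newcommand{\EZ}{\mathbb{E}}
\newcommand{\PU}{\mathbf{P}}
\newcommand{\EU}{\mathbf{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\HH}{$\mathbb{H}$}
\newcommand{\SSS}{$\mathbb{S}$}
\title[Quasi-stationarity of CB processes with collisions]{Quasi-stationary distributions of continuous-state branching processes with competition, collisions and Brownian environment}
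\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the problem of quasi-stationarity for continuous-state branching processes with collisions. This class contains the logistic branching processes and the branching processes in Brownian environment, with arbitrary branching mechanisms. We assume only the conditions for almost sure extinction in finite time. Two explicit tests decide whether there is no quasi-stationary distribution, exactly one, or a continuum, and all these distributions are computed. The Yaglom limit exists as soon as one of them does, and it is the same for all starting points. The decay rate is identified, and the $Q$-process is shown to exist in every case. The proofs transfer these questions to a diffusion by the duality method of Foucart, Rivero and Winter. They then rely on a monotone likelihood ratio property and on Wiener's Tauberian theorem.
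\end{abstract}

\section{Introduction}
A population that is bound to die out may settle into an apparent equilibrium long before it disappears. For branching processes, this equilibrium is described by the classical theory of Yaglom limits and quasi-stationary distributions. That theory rests on the branching property, which is lost when individuals interact or share a random environment.

This article develops the theory for the continuous-state branching processes with collisions (CBC processes) of Foucart and Vidmar \cite{FV}. Such a process $Z$ is the unique solution, up to explosion, of
\begin{align}
Z_t=z&+\sigma\int_0^t\!\sqrt{Z_s}\,\ddr B_s+\gamma\int_0^t\! Z_s\ddr s+\int_0^t\!\int_0^{Z_{s-}}\!\!\int_0^1 y\,\bar{\mathcal M}(\ddr s,\ddr u,\ddr y)+\int_0^t\!\int_0^{Z_{s-}}\!\!\int_1^\infty y\,\mathcal M(\ddr s,\ddr u,\ddr y)\nonumber\\
&-\frac c2\int_0^t Z_s^2\ddr s+a\int_0^tZ_s\ddr W_s+\int_0^t\!\int_0^{Z_{s-}}\!\!\int_0^{Z_{s-}}\!\!\int_0^\infty y\,\bar{\math{N}}(\ddr s,\ddr u,\ddr u',\ddr y).\label{sde}
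\end{align}
Here $\sigma,c,a\geq0$ and $\gamma\in\mathbb R$. The processes $B,W$ are Brownian motions, and $\mathcal M,\mathcal N$ are Poisson random measures with intensities $\ddr s\,\ddr u\,\pi(\ddr y)$ and $\ddr s\,\ddr u\,\ddr u'\eta(\ddr y)$, where $\int(1\wedge y^2)\pi(\ddr y)$ and $\int(y\wedge y^2)\eta(\ddr y)$ are finite. These four noises are independent, and a bar denotes compensation. The first line of \eqref{sde} is the dynamics of a continuous-state branching (CB) process. The second adds quadratic competition, a Brownian environment and pairwise collisions. The process is strong Markov and is absorbed at $0$. Its law $\PZ_z$ is determined by the two mechanisms
\begin{align*}
\Psi(x)&:=\frac{\sigma^2}{2}x^2-\gamma x+\int_0^\infty\big(e^{-xy}-1+xy\mathbf 1_{\{y\le1\}}\big)\pi(\ddr y),\\
\Sigma(x)&:=\frac c2x+\frac{a^2}{2}x^2+\int_0^\infty\big(e^{-xy}-1+xy\big)\eta(\ddr y).
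\end{align*}
We write $\varrho:=\Psi'(0+)\in[-\infty,\infty)$ and $v:=\Sigma''(0+)/2\in[0,\infty]$.

Let $\zeta:=\inf\{t\geq0:Z_t=0\}$. A probability measure $\nu$ on $(0,\infty)$ is a \emph{quasi-stationary distribution} (QSD) if $\PZ_\nu(Z_t\in\cdot\,|\,\zeta>t)=\nu$ for all $t$. It \emph{attracts} an initial law $\mu$ if $\PZ_\mu(Z_t\in\cdot\,|\,\zeta>t)$ converges weakly to $\nu$ as $t\to\infty$. It is the \emph{Yaglom limit} if it attracts every point mass. The problem is to decide from $\Psi$ and $\Sigma$ when these objects exist and when they are unique, and to compute them. We first recall what is known.

\subsubsection*{Without interaction}
When $\Sigma\equiv0$, the answer is due to Li \cite{Li00} and Lambert \cite{L07}. Under Grey's condition $\int^\infty\ddr u/\Psi(u)<\infty$, and when $\varrho>0$, the QSDs have Laplace transforms
\begin{equation}\label{lambert}
1-\exp\Big(-\lambda\int_x^\infty\frac{\ddr u}{\Psi(u)}\Big),\qquad 0<\lambda\le\varrho.
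\end{equation}
The Yaglom limit corresponds to $\lambda=\varrho$. From now on we assume that $\Sigma\not\equiv0$, so that $\Sigma>0$ on $(0,\infty)$.

\subsubsection*{With interaction}
The choice $\Sigma(x)=cx/2$ gives the logistic CB process of Lambert \cite{L05}. Without jumps it is reversible, and Cattiaux et al.\ \cite{CCL} treated it by spectral theory. With jumps, Li, Wang and Zhou \cite{LWZ} gave sufficient conditions, based on a Lyapunov function, for a unique QSD that attracts all initial laws at an exponential rate. They allow other strong competition functions as well. For general processes without negative jumps, Noba and Yamato \cite{NY} describe the QSDs through abstract scale functions and obtain the alternative between one QSD and a continuum. That description gives no criterion in terms of $\Psi$ and $\Sigma$. It also leaves open the convergence of the conditioned laws when the process does not come down from infinity.

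The choice $\Sigma(x)=a^2x^2/2$ gives the CB process in Brownian environment, which does not come down from infinity. Its survival probability and $Q$-process were obtained by B\"oinghoff and Hutzenthaler \cite{BH} for quadratic $\Psi$, and by Palau and Pardo \cite{PP} for stable $\Psi$. Survival asymptotics for other mechanisms are known under moment and growth conditions; see \cite{CP} and the references there. Very recently, Li, Zheng and Zhou \cite{LZZ} found the Yaglom limit, and Li \cite{Li26} studied the QSDs and their domains of attraction. Both works concern stable mechanisms, for which the process is solved by an exponential functional of Brownian motion. As far as we know, even the existence of the Yaglom limit was open for general $\Psi$.

Our answer is expressed through the quantities
\begin{equation}\label{defs}
Q(x):=\int_1^x\frac{\Psi(u)}{\Sigma(u)}\ddr u,\quad m(\ddr x):=\frac{e^{-Q(x)}}{\Sigma(x)}\ddr x,\quad S(x):=m\big((x,\infty)\big),\quad R(x):=\int_0^xe^{Q(y)}\ddr y,
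\end{equation}
and the two constants
\[
\cB:=\sup_{x>0}R(x)S(x)\in(0,\infty],\qquad \cI:=\int_0^1S(x)e^{Q(x)}\ddr x\in(0,\infty].
\]
Table \ref{tab} summarizes it. The laws $\nu_\lambda$ and the rate $\lambda_0$ are defined in Section \ref{sec:main}.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|}
\hline
Condition & QSDs & Limit of $\PZ_z(Z_t\in\cdot\,|\,\zeta>t)$\\
\hline
$\cB=\infty$ & none & $\delta_\infty$\\
\hline
$\cB<\infty$ and $\cI=\infty$ & $\nu_\lambda$, $0<\lambda\le\lambda_0$ & $\nu_{\lambda_0}$\\
\hline
$\cI<\infty$ $(\Longrightarrow\cB<\infty)$ & $\nu_{\lambda_0}$ only & $\nu_{\lambda_0}$\\
\hline
\end{tabular}
\vspace*{2mm}
\caption{Quasi-stationary behavior of $Z$ under almost sure extinction.}\label{tab}
\end{table}

\begin{example}
Assume Grey's condition and $\varrho>-\infty$.
\begin{enumerate}
\item Logistic CB processes, with or without environment, belong to the third row. See Corollary \ref{cor:log}, which also covers infinite means.
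\item CB processes in Brownian environment belong to the first row if $\varrho=-a^2/2$, and to the second if $\varrho>-a^2/2$. See Corollary \ref{cor:env}.
\item If $\Sigma(x)=x^\alpha$ with $\alpha\in(1,2)$, then $Q$ is bounded near $0$ and $S(x)$ is of order $x^{1-\alpha}$ there. So $\cI<\infty$. Centered collisions alone force uniqueness, even when the branching is supercritical.
\end{enumerate}
\end{example}

\subsubsection*{The role of duality}
The process $Z$ is in Laplace duality with the diffusion $U$ generated by
\[
\sA g:=\Sigma g''-\Psi g'=\Sigma e^{Q}\big(e^{-Q}g'\big)',
\]
see \cite{F19,FV}. The Siegmund dual $V$ of $U$, called the bidual of $Z$, has scale function $S$ and speed density $e^Q$. In the logistic case, Foucart, Rivero and Winter \cite{FRW} carried $S$ back through the two dualities. They obtained the excessive function
\begin{equation}\label{hFRW}
z\mapsto\int_0^\infty(1-e^{-zx})\,m(\ddr x),
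\end{equation}
and used it to condition $Z$ on an infinite total progeny. They did not consider quasi-stationarity. Duality was also used to condition a discrete logistic process in \cite{EWY}.

We apply their transfer to eigenfunctions. If $Z$ starts from $\mu$, then $x\mapsto\EZ_\mu[1-e^{-xZ_t}]$ is the distribution function of $V_t$ started from a mixture of exponential laws. A QSD of $Z$ thus gives a QSD of $V$. Two obstacles arise in the other direction. First, a QSD of $V$ comes from $Z$ only if its density is completely monotone. Second, the survival probability of $Z$ may be dominated by paths of $U$ that tend to $0$, and local limit theorems for diffusions do not see these paths. For these reasons the decay rate of $Z$ is not always that of the diffusion. Since $V$ is defined by the tails of $U$, we write the proofs in terms of $U$.

\section{Main results}\label{sec:main}
We work throughout under the following hypothesis.
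\begin{assumption}[\HH]
The function $\Psi$ is eventually positive,
\[\int^\infty\frac{\ddr u}{\Psi(u)}<\infty\quad\text{and}\quad S(0+)=\infty.\]
\end{assumption}
Lemma \ref{lem:dual} shows that \HH\ implies $\zeta<\infty$ a.s. The hypothesis is also necessary for this, see \cite{FV}, although we do not use that fact. No further moment or regularity condition is imposed.

Set $Kg(x):=\int_x^\infty e^{Q(y)}\int_y^\infty g\,\ddr m\,\ddr y$ and define
\begin{equation}\label{psi}
\psi_\lambda(x):=\sum_{n\ge0}(-\lambda)^nK^n1(x),\qquad \lambda_*:=\sup\{\lambda\ge0:\psi_\lambda>0\text{ on }(0,\infty)\}.
\end{equation}
The series converges to a solution of $\sA\psi_\lambda=-\lambda\psi_\lambda$ with $\psi_\lambda(\infty)=1$. We single out the regime
\begin{center}
\SSS:\qquad $c=0$\quad and\quad $\varrho\geq v$,
\end{center}
and we put
\[
\lambda_0:=\begin{cases}\varrho&\text{if \SSS\ holds},\\ \lambda_*&\text{otherwise}.\end{cases}
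\]
Whenever $1-\psi_\lambda$ is the Laplace transform of a probability measure on $(0,\infty)$, we call that measure $\nu_\lambda$.

\begin{theorem}[Yaglom limit]\label{thm:yag}
Assume \HH.
\begin{enumerate}[label=\roman*)]
\item For all $z>0$ and $s\geq0$, $\PZ_z(\zeta>t+s)/\PZ_z(\zeta>t)\to e^{-\lambda_0s}$ as $t\to\infty$.
\item One has $\frac1{4\cB}\le\lambda_*\le\frac1{\cB}$. Moreover, $\lambda_0>0$ if and only if $\cB<\infty$.
\item For all $x,z>0$,
\[\EZ_z\big[e^{-xZ_t}\,\big|\,\zeta>t\big]\underset{t\to\infty}{\longrightarrow}1-\psi_{\lambda_0}(x).\]
If $\cB<\infty$, then $\nu_{\lambda_0}$ exists, is a QSD and is the Yaglom limit. If $\cB=\infty$, then $Z_t$ conditioned on $\zeta>t$ tends to $\infty$ in probability.
\end{enumerate}
\end{theorem}

\begin{theorem}[Classification]\label{thm:class}
Assume \HH.
\begin{enumerate}[label=\roman*)]
\item If $\cB=\infty$, there is no QSD.
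\item If $\cB<\infty$ and $\cI=\infty$, then $\nu_\lambda$ exists for every $\lambda\in(0,\lambda_0]$, and these laws are exactly the QSDs. They satisfy $\PZ_{\nu_\lambda}(\zeta>t)=e^{-\lambda t}$.
\item If $\cI<\infty$, then $\cB<\infty$, the law $\nu_{\lambda_0}$ is the only QSD, and it attracts every initial law.
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma \ref{lem:psi} below, $\psi_\lambda(x)=1/\EU_\infty[e^{\lambda T_x}]$ for $0\le\lambda\le\lambda_0$, where $T_x$ is the time that $U$ takes to descend from $\infty$ to $x$. If $\Sigma\equiv0$, this time equals $\int_x^\infty\ddr u/\Psi(u)$ and one recovers \eqref{lambert}.
\end{remark}

We turn to general initial laws. For a probability measure $\mu$ on $(0,\infty)$, set
\[
f_\mu(x):=\int(1-e^{-xz})\mu(\ddr z),\qquad I_\mu:=\int_0^\infty f_\mu\,\psi_{\lambda_*}\,\ddr m.
\]
We shall see that $\psi_{\lambda_*}>0$, so that $I_\mu\in(0,\infty]$.

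\begin{theorem}[Domains of attraction]\label{thm:doa}
Assume \HH\ and $\cB<\infty$.
\begin{enumerate}[label=\roman*)]
\item A QSD $\nu_\lambda$ attracts $\mu$ if and only if $\PZ_\mu(\zeta>t+s)/\PZ_\mu(\zeta>t)\to e^{-\lambda s}$ as $t\to\infty$, for every $s\ge0$.
\item If $I_\mu<\infty$, or if $\mu$ has a finite mean, then $\nu_{\lambda_0}$ attracts $\mu$.
\item If $I_\mu=\infty$ and $-\sA f_\mu(x)/f_\mu(x)\to\ell\in(0,\infty)$ as $x\to0$, then $\nu_\ell$ is a QSD and it attracts $\mu$.
\end{enumerate}
\end{theorem}

The next statement describes the process conditioned to survive until a remote time. Define
\begin{equation}\label{h}
h(z):=\begin{cases}z&\text{if \SSS\ holds},\\[1mm] \int_0^\infty(1-e^{-zx})\,\psi_{\lambda_0}(x)\,m(\ddr x)&\text{otherwise}.\end{cases}
\end{equation}

\begin{theorem}[$Q$-process]\label{thm:Q}
Assume \HH.
\begin{enumerate}[label=\roman*)]
\item The function $h$ is finite, and $\PZ_z(\zeta>t)/\PZ_1(\zeta>t)\to h(z)/h(1)$ as $t\to\infty$.
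\item The process $(e^{\lambda_0t}h(Z_t),t\ge0)$ is a $\PZ_z$-martingale. For every event $\Lambda\in\sigma(Z_r,r\le t)$,
\[\lim_{s\to\infty}\PZ_z(\Lambda\,|\,\zeta>t+s)=\EZ_z\Big[\mathbf 1_\Lambda\,e^{\lambda_0t}\frac{h(Z_t)}{h(z)}\Big].\]
\item If $\cB<\infty$, then $e^{\lambda_0t}\PZ_z(\zeta>t)\to h(z)/\int h\,\ddr\nu_{\lambda_0}$, with the convention $1/\infty=0$. The limit is positive when $\cI<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Outside the regime \SSS, the function \eqref{h} is the function \eqref{hFRW} with the additional weight $\psi_{\lambda_0}$. In the logistic case the two conditionings are different: the process built in \cite{FRW} has a finite lifetime, whereas the $Q$-process is conservative.
\end{remark}

We now specialize to the two main models.

\begin{corollary}[Competition]\label{cor:log}
If $c>0$ and \HH\ holds, then $\cI<\infty$ and $\lambda_0=\lambda_*$. In particular, the unique QSD has Laplace transform $1-\psi_{\lambda_*}$ and attracts all initial laws, even if $\int^\infty\log y\,\pi(\ddr y)=\infty$.
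\end{corollary}

\begin{corollary}[Brownian environment]\label{cor:env}
Let $\Sigma(x)=vx^2$ with $v=a^2/2>0$. Let $\Psi$ be any mechanism satisfying Grey's condition and $\varrho\geq-v$. Put
\[\beta_*:=\frac{\varrho+v}{2v},\qquad\kappa(\beta):=v\beta(2\beta_*-\beta).\]
Then \HH\ holds, $\cI=\infty$ and $\lambda_0=\kappa(\beta_*\wedge1)$. If $\beta_*=0$, there is no QSD. If $\beta_*>0$, the following holds.
\begin{enumerate}[label=\roman*)]
\item The QSDs are the laws $\nu_\lambda$ with $0<\lambda\le\lambda_0$, and $\nu_{\lambda_0}$ is the Yaglom limit.
\item If $f_\mu$ is regularly varying at $0$ with index $\beta\in(0,1]$, then $\nu_{\kappa(\beta\wedge\beta_*)}$ attracts $\mu$.
\end{enumerate}
\end{corollary}

\begin{remark}
The cases $0<\beta_*<1$, $\beta_*=1$ and $\beta_*>1$ are known as the weakly, intermediately and strongly subcritical regimes. The last two make up \SSS. For $\beta<1$, the hypothesis in ii) says that $\mu((z,\infty))$ is regularly varying at $\infty$ with index $-\beta$.
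\end{remark}

\begin{remark}
The conditioned laws are shown to converge weakly. We do not recover the exponential rates that \cite{CCL,LWZ} obtain under their assumptions. Parts ii) and iii) of Theorem \ref{thm:doa} are sufficient conditions only.
\end{remark}

\noindent\textbf{Organization of the paper}. Section \ref{sec:prel} sets up the duality and studies the functions $\psi_\lambda$. Section \ref{sec:ratio} contains the two main steps: a ratio limit theorem for $U$, and a Tauberian argument that leads from survival probabilities to conditioned laws. Theorem \ref{thm:yag} is proved in Section \ref{sec:p1}, Theorems \ref{thm:class} and \ref{thm:doa} in Section \ref{sec:p2}, and Theorem \ref{thm:Q} in Section \ref{sec:p3}. The corollaries are derived in Section \ref{sec:p4}.

\section{Preliminaries}\label{sec:prel}
Hypothesis \HH\ is in force until the end of Section \ref{sec:p3}. It implies that $\Psi$ is strictly convex. We write $f_z(x):=1-e^{-zx}$. By concavity and monotonicity, for every $\mu$ and every $x>0$,
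\begin{equation}\label{compare}
f_\mu(x)\ge f_\mu(1)(1\wedge x)\geq f_\mu(1)f_1(x),\qquad\text{and}\qquad f_z\le(1\vee z)f_1.
\end{equation}

\subsection{The dual diffusion}
Let $U$ be the diffusion with generator $\sA$, absorbed at $0$. Denote its laws by $\PU_x$ and its hitting times by $T_x$. It has scale density $e^Q$ and speed measure $m$. For large $x$, the functions $\Psi$ and $Q$ increase on $[x,\infty)$, and
\[
e^{Q(x)}S(x)=\int_x^\infty\frac{Q'(y)}{\Psi(y)}e^{Q(x)-Q(y)}\ddr y\le\frac1{\Psi(x)}.
\]
Hence $S(x)$ and $K1(x)=\int_x^\infty e^QS\,\ddr y$ are finite for all $x>0$, while $\int^\infty e^Q\ddr y=\infty$. Feller's tests and the classical theory of diffusions \cite[Chapter 23]{Kal} then give the following facts.
\begin{enumerate}[label=(D\arabic*)]
\item The point $\infty$ is an entrance boundary. Thus $U$ extends to a continuous strong Markov process on $[0,\infty]$ which is finite at all positive times. The law of $U_t$ under $\PU_x$ converges to its law under $\PU_\infty$ as $x\to\infty$, and $\EU_\infty[T_x]=K1(x)$.
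\item If $\cI=\infty$, then $T_0=\infty$ a.s. If $\cI<\infty$, then $\EU_x[T_0]=\int_0^xe^QS\,\ddr y$, which tends to $0$ as $x\to0$.
\item The process $U$ is stochastically monotone. For $s>0$, the map $x\mapsto\PU_x(U_s>1)$ is continuous and strictly positive on $(0,\infty)$.
\end{enumerate}
For $x\in(0,\infty]$, we set $P_tg(x):=\EU_x[g(U_t);U_t>0]$.

The next lemma is essentially contained in \cite{F19,FV}. We include a short proof, based on a truncation of \eqref{hFRW}.

\begin{lemma}\label{lem:dual}
The process $Z$ does not explode, and $\zeta<\infty$ a.s. For every $\mu$ and all $t,x>0$,
\begin{equation}\label{dual}
\EZ_\mu[1-e^{-xZ_t}]=P_tf_\mu(x),\qquad u_\mu(t):=\PZ_\mu(\zeta>t)=P_tf_\mu(\infty).
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau_n$ be the first time that $Z$ exceeds $n$. Since
\begin{equation}\label{Af}
\sA f_z(x)=-\big(z\Psi(x)+z^2\Sigma(x)\big)e^{-zx},
\end{equation}
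It\^o's formula gives
\begin{equation}\label{ito}
\EZ_z\big[1-e^{-xZ_{t\wedge\tau_n}}\big]=f_z(x)+\EZ_z\int_0^{t\wedge\tau_n}\sA f_{Z_r}(x)\,\ddr r.
\end{equation}
We have $\int_\varepsilon^M\sA f_z\,\ddr m=[e^{-Q(x)}ze^{-zx}]_{x=\varepsilon}^{x=M}$. The term at $M$ is at most $e^{-Q(M)}/M$, which tends to $0$. Put $h_\varepsilon(z):=\int_\varepsilon^\infty f_z\,\ddr m$. Integrating \eqref{ito} against $m$ over $[\varepsilon,M]$ and letting $M\to\infty$, we get
\begin{equation}\label{super}
\EZ_z[h_\varepsilon(Z_{t\wedge\tau_n})]+e^{-Q(\varepsilon)}\,\EZ_z\int_0^{t\wedge\tau_n}Z_re^{-\varepsilon Z_r}\ddr r=h_\varepsilon(z).
\end{equation}
So $\PZ_z(\tau_n<\infty)\le h_\varepsilon(z)/h_\varepsilon(n)$, and therefore $\PZ_z(\sup Z=\infty)\le h_\varepsilon(z)/S(\varepsilon)$. This bound vanishes as $\varepsilon\to0$, because $f_z(0)=0$ and $S(0+)=\infty$. Thus $\sup Z<\infty$ a.s.

Now let $n\to\infty$ in \eqref{ito}. The function $F(t,x):=\EZ_z[1-e^{-xZ_t}]$ is bounded and continuous on $[0,\infty)^2$, vanishes at $x=0$, and is a classical solution of $\partial_tF=\sA F$ for $x>0$. Hence $(F(t-r,U_r),r\le t)$ is a martingale. This proves the first identity in \eqref{dual}. The second follows by letting $x\to\infty$.

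Finally, \eqref{super} and $\sup Z<\infty$ show that $\int_0^\infty Z_r\ddr r<\infty$ a.s., so that $\liminf_{t\to\infty}Z_t=0$. Moreover $\PZ_z(\zeta\le1)=\EU_\infty[e^{-zU_1}]\to1$ as $z\to0$. The strong Markov property yields $\zeta<\infty$ a.s.
\end{proof}

We write $u_z$ for $u_{\delta_z}$. By (D3), $u_\mu(t)>0$ for all $t$.

\subsection{The functions $\psi_\lambda$}
An induction gives $K^n1\le(K1)^n/n!$. The series \eqref{psi} therefore converges for all $\lambda\in\mathbb C$, uniformly on $[x,\infty)$ for each $x>0$. It satisfies
\begin{equation}\label{volterra}
\psi_\lambda(\infty)=1,\qquad e^{-Q(x)}\psi_\lambda'(x)=\lambda\int_x^\infty\psi_\lambda\,\ddr m.
\end{equation}
In particular $\sA\psi_\lambda=-\lambda\psi_\lambda$. This equation has real-analytic coefficients, so $\psi_\lambda$ is real-analytic on $(0,\infty)$. If $\lambda\ge0$ and $\psi_\lambda\geq0$ on $[x,\infty)$, then $\psi_\lambda$ is nondecreasing and at most $1$ on that interval.

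\begin{lemma}\label{lem:psi}
Let $\lambda\ge0$, and let $x>0$ be such that $\psi_\lambda>0$ on $[x,\infty)$. This holds for all large $x$. Then $\EU_\infty[e^{\lambda T_x}]<\infty$, and
\[\psi_\theta(x)\,\EU_\infty[e^{\theta T_x}]=1\qquad\text{for all }\theta\in\mathbb C\text{ with }\operatorname{Re}\theta\le\lambda.\]
\end{lemma}
\begin{proof}
Let $x<y<\infty$. The process $e^{\theta t}\psi_\theta(U_t)$, stopped at $T_x$, is a $\PU_y$-local martingale. For $\theta=\lambda$ it is positive, so $\EU_y[e^{\lambda T_x}]\le1/\psi_\lambda(x)$ by Fatou's lemma. For $\operatorname{Re}\theta\le\lambda$ it is dominated by a multiple of $e^{\lambda T_x}$, whence $\psi_\theta(y)=\psi_\theta(x)\EU_y[e^{\theta T_x}]$. The law of $T_x$ under $\PU_y$ is that of $T_x-T_y$ under $\PU_\infty$, and $T_y\downarrow0$ as $y\to\infty$. Both claims follow on letting $y\to\infty$.
\end{proof}

Part i) of the next lemma is Sturm's comparison argument. Part ii) is a form of Muckenhoupt's bounds \cite{Mu}.

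\begin{lemma}\label{lem:muck}\
\begin{enumerate}[label=\roman*)]
\item Let $\lambda>0$. If a positive nondecreasing $C^2$ function $g$ satisfies $\sA g\le-\lambda g$ on $(0,\infty)$, then $\psi_\lambda>0$ on $(0,\infty)$.
\item One has $\frac1{4\cB}\le\lambda_*\le\frac1\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Integrating the inequality against $m$ and using $g'\ge0$, we get $\int_1^\infty g\,\ddr m<\infty$. Hence $g(x)S(x)\le\int_x^\infty g\,\ddr m\to0$ as $x\to\infty$. Suppose that $\psi_\lambda$ has a zero, and let $x_1$ be the largest one. The function $D:=e^{-Q}(g\psi_\lambda'-g'\psi_\lambda)$ is positive at $x_1$, by \eqref{volterra}. It is nondecreasing on $[x_1,\infty)$, since $\Sigma e^QD'=g\sA\psi_\lambda-\psi_\lambda\sA g\ge0$ there. But \eqref{volterra} also gives $D\le\lambda gS\to0$, a contradiction.

ii) Let $\lambda>0$ be such that $\psi_\lambda>0$. By \eqref{volterra}, $\psi_\lambda'(y)\ge\lambda e^{Q(y)}\psi_\lambda(x)S(x)$ for $y\le x$. Integrating over $y\in(0,x)$ gives $\lambda R(x)S(x)\le1$. So $\lambda_*\le1/\cB$.

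If $\cB<\infty$, take $g(x):=2\int_0^xe^Q\sqrt S\,\ddr y$. Since $S\le\cB/R$, we have $g\le4\sqrt{\cB R}\le4\cB/\sqrt S$. Thus $\sA g=-1/\sqrt S\le-g/(4\cB)$, and i) applies.
\end{proof}

\section{Ratio limits}\label{sec:ratio}
We say that $\mu$ \emph{has rate} $\lambda\in[0,\infty)$ if
\[u_\mu(t+s)/u_\mu(t)\underset{t\to\infty}{\longrightarrow}e^{-\lambda s}\qquad\text{for all }s\geq0.\]
The same limit then holds for $s<0$, and $u_\mu(t)=e^{-\lambda t+o(t)}$.

\subsection{The dual diffusion started from infinity}
We first show that the law of $U_t$ under $\PU_\infty$ decreases with $t$ in the likelihood ratio order. The proof is the switching argument of Karlin and McGregor \cite{KM}.

\begin{lemma}\label{lem:mlr}
Let $b>0$, and let $g_1,g_2\ge0$ be bounded measurable functions that vanish outside $(0,b]$ and $(b,\infty)$ respectively. For $0<s<t$,
\[P_tg_1(\infty)\,P_sg_2(\infty)\ge P_tg_2(\infty)\,P_sg_1(\infty).\]
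\end{lemma}
\begin{proof}
Run two independent copies $U$ and $U'$ from $x<\infty$ and from $\infty$. If $g_2(U_s)g_1(U_s')>0$, then $U_s>U'_s$, so the paths have met before time $s$. Exchanging them after their first meeting preserves their joint law. Therefore $P_sg_2(x)P_sg_1(\infty)\le P_sg_1(x)P_sg_2(\infty)$. It remains to integrate in $x$ against the law of $U_{t-s}$ under $\PU_\infty$.
\end{proof}

Local versions of the following result go back to Mandl \cite{Man}; see also \cite{KS}. We need it for test functions that do not vanish near $0$, and the monotonicity above provides this.

\begin{proposition}\label{prop:local}
Let $p(t):=\PU_\infty(U_t>1)$. Then $\psi_{\lambda_*}>0$, and $p(t+s)/p(t)\to e^{-\lambda_*s}$ as $t\to\infty$ for all $s\ge0$. There is a constant $C\in(0,\infty)$ such that, for every bounded continuous $g\ge0$ on $(0,\infty)$,
\begin{equation}\label{local}
\frac{P_tg(\infty)}{p(t)}\underset{t\to\infty}{\longrightarrow}C\int_0^\infty g\,\psi_{\lambda_*}\,\ddr m\in[0,\infty].
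\end{equation}
In particular, $\PU_\infty(U_t>\delta)=O(p(t))$ for every $\delta>0$.
\end{proposition}
\begin{proof}
\emph{Existence of the limit.} Let $\vartheta_t:=\PU_\infty(U_t\in\cdot)/p(t)$, viewed as a measure on $(0,\infty)$. By Lemma \ref{lem:mlr}, its restriction to $(0,1]$ increases with $t$, and so converges setwise. Its restriction to $(1,\infty)$ is a probability measure that decreases stochastically with $t$, and so converges weakly on $[1,\infty)$. Let $\vartheta\neq0$ be the sum of the two limits. Then $\int g\,\ddr\vartheta_t\to\int g\,\ddr\vartheta\in[0,\infty]$ for all bounded continuous $g\ge0$. In particular, by (D3),
\[\frac{p(t+s)}{p(t)}\underset{t\to\infty}{\longrightarrow}\int\PU_y(U_s>1)\,\vartheta(\ddr y)>0.\]
Stochastic monotonicity shows that $p$ is nonincreasing. The limit is thus at most $1$, and it is monotone and multiplicative in $s$. It equals $e^{-\lambda s}$ for some $\lambda\in[0,\infty)$. Its finiteness also shows that $\vartheta((x,\infty))<\infty$ for all $x>0$.

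\emph{Identification of $\vartheta$.} Take $\chi\in C_c^\infty(0,\infty)$ and $g(x):=\int_0^x\chi e^Q\ddr y$. Then $g$ vanishes near $0$ and is constant near $\infty$, and $\sA g=\Sigma e^Q\chi'$. Divide the identity
\[P_{t+1}g(\infty)-P_tg(\infty)=\int_0^1P_{t+r}\sA g(\infty)\,\ddr r\]
by $p(t)$ and let $t\to\infty$. We obtain $\int(\sA g+\lambda g)\ddr\vartheta=0$, that is,
\[\int\chi'\,\Sigma e^Q\,\ddr\vartheta+\lambda\int\chi(y)e^{Q(y)}\vartheta((y,\infty))\,\ddr y=0.\]
So the distribution $\Sigma e^Q\vartheta$ is a continuous nondecreasing function $\phi$. In other words, $\vartheta=\phi\,m$ and $e^{-Q(x)}\phi'(x)=\lambda\vartheta((x,\infty))$. Hence $\sA\phi=-\lambda\phi$, and the Wronskian $e^{-Q}(\phi'\psi_\lambda-\phi\psi_\lambda')$ is constant. It tends to $0$ at $\infty$, by \eqref{volterra} and the bound $\phi(x)S(x)\le\vartheta((x,\infty))$. Therefore $\phi=C\psi_\lambda$ with $C>0$.

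\emph{Identification of $\lambda$.} A nonnegative, nonzero solution of the differential equation cannot vanish. So $\psi_\lambda>0$ and $\lambda\le\lambda_*$. Conversely, let $\lambda'\ge0$ satisfy $\psi_{\lambda'}>0$. Then $e^{\lambda't}\psi_{\lambda'}(U_t)\mathbf 1_{\{t<T_0\}}$ is a supermartingale, so that $p(t)\le e^{-\lambda't}/\psi_{\lambda'}(1)$. This gives $\lambda'\le\lambda$, and hence $\lambda=\lambda_*$.
\end{proof}

Survival is now governed either by the values of $U$ of order one or by its small values, according to whether $I_\mu$ is finite.

\begin{lemma}\label{lem:alt}\
\begin{enumerate}[label=\roman*)]
\item If $I_\mu<\infty$, then $u_\mu(t)\sim CI_\mu\,p(t)$, and $\mu$ has rate $\lambda_*$.
\item If $I_\mu=\infty$, then
\begin{equation}\label{conc}
\PU_\infty(U_t>\delta)=o(u_\mu(t))\qquad\text{for every }\delta>0.
\end{equation}
Suppose in addition that $\sA f_\mu$ is bounded near $0$ and that $-\sA f_\mu/f_\mu$ has a limit $\ell\in[-\infty,\infty)$ at $0$. Then $\ell\ge0$, and $\mu$ has rate $\ell$.
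\end{enumerate}
\end{lemma}
\begin{proof}
Part i) and \eqref{conc} follow from \eqref{dual} and Proposition \ref{prop:local}. For the last claim, choose a positive $C^2$ function $g$ that equals $f_\mu$ on $(0,1]$ and is constant on $[2,\infty)$. Put $w(t):=P_tg(\infty)$. By \eqref{conc}, $w(t)\sim u_\mu(t)$.

Since $g(0+)=0$ and $\sA g$ is bounded, $w$ is absolutely continuous, with derivative $P_t\sA g(\infty)$. The ratio $\sA g/g$ is bounded on each $[\delta,\infty)$ and tends to $-\ell$ at $0$. So \eqref{conc} gives $w'(t)/w(t)\to-\ell$. As $w$ is bounded, $\ell\ge0$. We conclude by integrating over $[t,t+s]$.
\end{proof}

\subsection{From survival probabilities to conditioned laws}
For diffusions, a reduction of the following kind appears in Yamato \cite{Y22}. Here it also shows that $\psi_\lambda$ is a Bernstein function, which is not visible in \eqref{psi}.

We use Wiener's Tauberian theorem in this form: if a finite measure $\omega$ on $\mathbb R$ has a nowhere vanishing Fourier transform, and a bounded continuous function $\varphi$ satisfies $\varphi*\omega=0$, then $\varphi=0$. This follows from the statement for integrable kernels \cite[Chapter 9]{Ru} after convolving $\omega$ with a Gaussian density.

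\begin{proposition}\label{prop:wiener}
If $\mu$ has rate $\lambda$, then for all $x>0$,
\[b_t(x):=\EZ_\mu\big[1-e^{-xZ_t}\,\big|\,\zeta>t\big]\underset{t\to\infty}{\longrightarrow}\psi_\lambda(x).\]
In particular, $\psi_\lambda$ is concave and positive. If $\lambda>0$, then $\nu_\lambda$ exists, is a QSD with $\PZ_{\nu_\lambda}(\zeta>t)=e^{-\lambda t}$, and attracts $\mu$.
\end{proposition}
\begin{proof}
Write $u(t):=u_\mu(t)$ and $F(t,x):=\EZ_\mu[1-e^{-xZ_t}]$. The equation $\partial_tF=\sA F$, together with $ze^{-xz}\le1/x$ and $z^2e^{-xz}\le1/x^2$, gives
\[0\le F\le u(t),\qquad|\partial_xF|\le\frac{u(t)}x,\qquad|\partial_tF|\le\Big(\frac{|\Psi(x)|}x+\frac{\Sigma(x)}{x^2}\Big)u(t).\]
By the Arzel\`a--Ascoli theorem, every sequence tending to $\infty$ has a subsequence $(t_k)$ along which $F(t_k+s,x)/u(t_k)$ converges locally uniformly on $\mathbb R\times(0,\infty)$. The limit $w(s,x)$ satisfies $0\le w(s,x)\le e^{-\lambda s}$.

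Fix $x$ so large that Lemma \ref{lem:psi} applies. For $0<r<t$, the duality \eqref{dual} and the strong Markov property give
\[u(t)=\EU_\infty\big[F\big(t-(T_x\wedge r),U_{T_x\wedge r}\big)\big].\]
Take $t=t_k+s$, divide by $u(t_k)$ and let $k\to\infty$. By bounded convergence,
\[e^{-\lambda s}=\EU_\infty\big[w\big(s-(T_x\wedge r),U_{T_x\wedge r}\big)\big].\]
The event $\{T_x>r\}$ contributes at most $e^{-\lambda s}e^{\lambda r}\PU_\infty(T_x>r)$, which vanishes as $r\to\infty$. Hence the bounded continuous function $\varphi(s):=e^{\lambda s}w(s,x)$ solves
\[\varphi*\omega=1,\qquad\text{where }\omega(\ddr t):=e^{\lambda t}\,\PU_\infty(T_x\in\ddr t).\]
By Lemma \ref{lem:psi}, the Fourier transform of $\omega$ never vanishes, and the constant $\psi_\lambda(x)$ solves the same equation. Wiener's theorem yields $w(0,x)=\psi_\lambda(x)$.

This identity holds for all large $x$. The function $1-w(0,\cdot)$ is a pointwise limit of Laplace transforms of probability measures, so it is real-analytic. The identity therefore extends to all $x>0$. The limit does not depend on the subsequence, so $b_t\to\psi_\lambda$. Being nonnegative, concave and nonzero, $\psi_\lambda$ is positive.

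Now assume $\lambda>0$. Passing to the limit in $P_sb_t=b_{t+s}\,u(t+s)/u(t)$, we find
\begin{equation}\label{eigen}
P_s\psi_\lambda=e^{-\lambda s}\psi_\lambda\quad\text{on }(0,\infty).
\end{equation}
We deduce from (D2) that $\psi_\lambda(0+)=0$. Indeed, if $\cI=\infty$, then $\psi_\lambda(0+)\le P_s\psi_\lambda(1)\le e^{-\lambda s}$ for every $s$. If $\cI<\infty$, then $\psi_\lambda(x)\le e^\lambda\PU_x(T_0>1)\to0$ as $x\to0$.

Since also $\psi_\lambda(\infty)=1$, the conditioned laws converge weakly to a probability measure $\nu_\lambda$ on $(0,\infty)$ with $f_{\nu_\lambda}=\psi_\lambda$. By \eqref{dual}, identity \eqref{eigen} says that $\PZ_{\nu_\lambda}(Z_s\in\cdot\,,\zeta>s)=e^{-\lambda s}\nu_\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:yag}}\label{sec:p1}
Put $I:=I_{\delta_1}$. By \eqref{compare}, the integrals $I_{\delta_z}$ are all finite or all infinite.

\begin{lemma}\label{lem:points}
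If $I<\infty$, every point mass has rate $\lambda_*$. If $I=\infty$, then $c=0$, $\varrho\geq0$, and every point mass has rate $\varrho$.
\end{lemma}
\begin{proof}
The first claim is Lemma \ref{lem:alt}-i). By \eqref{Af}, the function $\sA f_z$ is bounded, and
\[-\frac{\sA f_z(x)}{f_z(x)}=\frac{z\Psi(x)+z^2\Sigma(x)}{e^{zx}-1}\underset{x\to0}{\longrightarrow}\varrho+\frac{cz}2.\]
If $I=\infty$, Lemma \ref{lem:alt}-ii) shows that this limit is nonnegative and is the rate of $\delta_z$. By \eqref{compare}, $u_z(t)/u_1(t)$ stays bounded away from $0$ and $\infty$. The rate is therefore independent of $z$, which forces $c=0$.
\end{proof}

\begin{lemma}\label{lem:regime}
One has $I=\infty$ if and only if \SSS\ holds.
\end{lemma}
\begin{proof}
The ratio $\Psi(x)/x$ is strictly increasing and tends to $\varrho$ at $0$. When $c=0$, the ratio $\Sigma(x)/x^2$ is nonincreasing and tends to $v>0$ at $0$.

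Assume \SSS. Then $\Psi(x)/\Sigma(x)\ge1/x$, so the density of $m$ is at least $1/(vx^3)$ on $(0,1]$. Suppose that $I<\infty$. By Lemma \ref{lem:points} and Proposition \ref{prop:wiener}, $\psi_{\lambda_*}$ is concave. Hence $f_1\psi_{\lambda_*}$ is at least a positive multiple of $x^2$ on $(0,1]$. This gives $I=\infty$, a contradiction.

Conversely, suppose that $I=\infty$ and that \SSS\ fails. By Lemma \ref{lem:points}, $c=0$ and $0\le\varrho<v$. Choose $v'\in(\varrho,v)$ and $x_1>0$ such that $\Sigma(x)\ge v'x^2$ on $(0,x_1]$. For $\beta\in(0,1)$ and $g(x):=x^\beta$,
\[-\frac{\sA g(x)}{g(x)}=\beta\Big(\frac{\Psi(x)}x+(1-\beta)\frac{\Sigma(x)}{x^2}\Big)\ge\beta\min\Big(\varrho+(1-\beta)v',\frac{\Psi(x_1)}{x_1}\Big)=:\lambda.\]
We have $\beta(\varrho+(1-\beta)v')-\varrho=(1-\beta)(\beta v'-\varrho)$ and $\Psi(x_1)/x_1>\varrho$. So $\lambda>\varrho$ when $\beta$ is close to $1$. As $e^{\lambda t}g(U_t)$ is a supermartingale and $f_1\le g$, we get $P_tf_1(1)\le e^{-\lambda t}$. On the other hand, Lemma \ref{lem:points} and Proposition \ref{prop:wiener} give $P_tf_1(1)\sim\psi_\varrho(1)u_1(t)=e^{-\varrho t+o(t)}$. This is a contradiction.
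\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:yag}}. By Lemmas \ref{lem:points} and \ref{lem:regime}, every point mass has rate $\lambda_0$. This is i).

The bounds in ii) are Lemma \ref{lem:muck}-ii). They give the stated equivalence when \SSS\ fails. Under \SSS, we have $\lambda_0=\varrho\ge v>0$, and $\psi_{\lambda_0}>0$ by Proposition \ref{prop:wiener}. Then $\lambda_*\geq\lambda_0>0$, so $\cB<\infty$, and the equivalence holds again.

Part iii) follows from Proposition \ref{prop:wiener}, together with $\psi_0\equiv1$ in the case $\cB=\infty$.\qed

\section{Proofs of Theorems \ref{thm:class} and \ref{thm:doa}}\label{sec:p2}
\subsection{Proof of Theorem \ref{thm:class}}
Let $\nu$ be a QSD. The function $u_\nu$ is multiplicative and positive, and it decreases to $0$. Hence $u_\nu(t)=e^{-\lambda t}$ for some $\lambda>0$. By \eqref{compare}, $u_\nu\ge f_\nu(1)u_1$, so that $\lambda\le\lambda_0$. By Proposition \ref{prop:wiener}, $\nu=\nu_\lambda$. Thus every QSD is of the form $\nu_\lambda$ with $0<\lambda\le\lambda_0$. This proves i).

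ii) The value $\lambda=\lambda_0$ is covered by Theorem \ref{thm:yag}. For $0<\lambda<\lambda_0$, we use occupation measures from a remote starting point, in the spirit of \cite{FKMP}. Set
\[G_z:=\int_0^\infty e^{\lambda t}u_z(t)\,\ddr t<\infty,\qquad\mu_z:=\frac1{G_z}\int_0^\infty e^{\lambda t}\,\PZ_z(Z_t\in\cdot\,,\zeta>t)\,\ddr t.\]
By (D2), $u_z(t)\uparrow\PU_\infty(U_t>0)=1$ as $z\to\infty$. Hence $G_z\to\infty$. Since $f_{\mu_z}=G_z^{-1}\int_0^\infty e^{\lambda t}P_tf_z\,\ddr t$, we have
\[\big|P_sf_{\mu_z}-e^{-\lambda s}f_{\mu_z}\big|\le s/G_z\quad\text{on }(0,\infty].\]
By Helly's theorem, $f_{\mu_z}$ converges pointwise on $(0,\infty)$, along some sequence $z\to\infty$, to a nondecreasing function $b$. For every $s>0$, bounded convergence gives
\[P_sb=e^{-\lambda s}b\quad\text{on }(0,\infty),\qquad\EU_\infty[b(U_s)]=e^{-\lambda s}.\]
In the second identity, letting $s\to0$ gives $b(\infty-)=1$, and letting $s\to\infty$ gives $b(0+)=0$. So $b=f_\nu$ for a probability measure $\nu$ on $(0,\infty)$. By the first identity and \eqref{dual}, $\nu$ is a QSD with rate $\lambda$. Hence $\nu=\nu_\lambda$.

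iii) Since $S$ decreases, $\cB\le\int_0^\infty e^QS\,\ddr y<\infty$. We claim that
\begin{equation}\label{L1}
\int_0^\infty\psi_{\lambda_*}\,\ddr m<\infty.
\end{equation}
Let $q(t):=\PU_\infty(T_0>t)$. If \eqref{L1} fails, Proposition \ref{prop:local} with $g\equiv1$ shows that $\PU_\infty(U_t>\delta)=o(q(t))$ for every $\delta>0$. Moreover,
\[q(t+1)\le\PU_\delta(T_0>1)\,q(t)+\PU_\infty(U_t>\delta),\]
and $\PU_\delta(T_0>1)\to0$ as $\delta\to0$, by (D2). So $q(t+1)/q(t)\to0$. This contradicts $q(t)\ge p(t)=e^{-\lambda_*t+o(t)}$, and \eqref{L1} is proved.

It follows that $I_\mu<\infty$ for every $\mu$. By Lemma \ref{lem:alt}-i), every $\mu$ has rate $\lambda_*=\lambda_0$. By Proposition \ref{prop:wiener}, every $\mu$ is attracted by $\nu_{\lambda_0}$, which is therefore the only QSD.\qed

\subsection{Proof of Theorem \ref{thm:doa}}
i) Sufficiency is Proposition \ref{prop:wiener}. For necessity, write
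\[\frac{u_\mu(t+s)}{u_\mu(t)}=\int u_z(s)\,\PZ_\mu(Z_t\in\ddr z\,|\,\zeta>t),\]
and note that $z\mapsto u_z(s)$ is bounded and continuous, by \eqref{dual}.

iii) The hypothesis implies that $\sA f_\mu$ is bounded near $0$. Apply Lemma \ref{lem:alt}-ii) and Proposition \ref{prop:wiener}.

ii) If $I_\mu<\infty$, then $I<\infty$ by \eqref{compare}. So $\mu$ has rate $\lambda_*=\lambda_0$, and i) applies. Suppose now that $\mu$ has a finite mean and that $I_\mu=\infty$. Then $I=\infty$ by \eqref{compare}, so \SSS\ holds. By dominated convergence, $f_\mu'(x)$ tends to the mean of $\mu$ and $xf_\mu''(x)$ tends to $0$ as $x\to0$. Since $\Sigma(x)\le vx^2$, we get $-\sA f_\mu/f_\mu\to\varrho=\lambda_0$ at $0$, and iii) applies.\qed

\section{Proof of Theorem \ref{thm:Q}}\label{sec:p3}
Let $H_t(z):=u_z(t)/u_1(t)$, with $H_t(0):=0$. By \eqref{dual},
\[H_t(z)=\int\frac{f_z}{f_1}\,\ddr\varpi_t,\qquad\text{where }\varpi_t(\ddr x):=\frac{f_1(x)\,\PU_\infty(U_t\in\ddr x)}{u_1(t)}.\]

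i) If \SSS\ fails, then $h(z)=I_{\delta_z}$ is finite by Lemma \ref{lem:regime}, and $H_t(z)\to h(z)/h(1)$ by Lemma \ref{lem:alt}-i). If \SSS\ holds, then \eqref{conc} shows that $\varpi_t$ converges weakly to $\delta_0$. The ratio $f_z/f_1$ is bounded and tends to $z$ at $0$, so $H_t(z)\to z$.

ii) The variable $Z_t$ need not be integrable, so we argue by monotonicity. By Lemma \ref{lem:mlr}, the laws $\varpi_t$ decrease stochastically with $t$. For $z\ge1$, the function $f_z/f_1$ is nonincreasing, because it is the slope of the chord of the convex map $r\mapsto r^z$ between $e^{-x}$ and $1$. Hence $H_t(z)$ is nondecreasing in $t$ for $z\geq1$. For $z\le1$, we have $H_t(z)\le1$. Monotone and bounded convergence then give, for every probability measure $\mu$ on $[0,\infty)$,
\begin{equation}\label{mono}
\int H_s\,\ddr\mu\underset{s\to\infty}{\longrightarrow}\frac1{h(1)}\int h\,\ddr\mu.
\end{equation}
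By the Markov property, $\EZ_z[H_s(Z_t)]=u_z(t+s)/u_1(s)$. Letting $s\to\infty$, we obtain $\EZ_z[h(Z_t)]=e^{-\lambda_0t}h(z)$, which gives the martingale property.

On $\sigma(Z_r,r\le t)$, the law $\PZ_z(\,\cdot\,|\,\zeta>t+s)$ has density $H_s(Z_t)u_1(s)/u_z(t+s)$ with respect to $\PZ_z$. This density converges pointwise to $e^{\lambda_0t}h(Z_t)/h(z)$, which has mean one. Scheff\'e's lemma concludes.

iii) Apply \eqref{mono} with $\mu=\nu_{\lambda_0}$. Its left-hand side equals $e^{-\lambda_0s}/u_1(s)$, and the stated limit follows from i). If $\cI<\infty$, then $\int h\,\ddr\nu_{\lambda_0}=\int\psi_{\lambda_*}^2\ddr m$, which is finite by \eqref{L1}.\qed

\section{Two special cases: proofs of Corollaries \ref{cor:log} and \ref{cor:env}}\label{sec:p4}
\subsection{Proof of Corollary \ref{cor:log}}
Since $\Sigma(x)\ge cx/2$ and $\Psi(0)=0$, we have $xQ'(x)\to0$ as $x\to0$. Hence $e^{|Q(x)|}=O(x^{-1/3})$ and $S(x)=O(x^{-1/3})$ near $0$. It follows that $\cI<\infty$. As $c>0$, the regime \SSS\ fails, and Theorem \ref{thm:class}-iii) gives the rest.\qed

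\subsection{Proof of Corollary \ref{cor:env}}
Write $\Psi(x)/x=\varrho+v\epsilon(x)$, where $\epsilon\ge0$ and $\epsilon(0+)=0$. Then $xQ'(x)=2\beta_*-1+\epsilon(x)$. The density of $m$ is therefore at least $1/(vx)$ on $(0,1]$, so \HH\ holds. This density equals $x^{-1-2\beta_*+o(1)}$ as $x\to0$. For small $x$, we also have
\[e^{Q(x)}S(x)\ge\int_x^{2x}\frac{e^{Q(x)-Q(y)}}{vy^2}\ddr y\geq\frac{c_1}{x}\]
for some $c_1>0$. Thus $\cI=\infty$.

We now compute $\lambda_*$. For $g(x)=x^\beta$ with $\beta>0$, one has $-\sA g/g=\kappa(\beta)+v\beta\epsilon\ge\kappa(\beta)$. Lemma \ref{lem:muck}-i) gives $\lambda_*\ge\kappa(\beta_*)=v\beta_*^2$ when $\beta_*>0$, and this bound is trivial when $\beta_*=0$. Since $\psi_{\lambda_*}>0$, the function $r(\tau):=x\psi_{\lambda_*}'(x)/\psi_{\lambda_*}(x)$, with $x=e^{-\tau}$, is defined on all of $\mathbb R$. It solves the Riccati equation
\begin{equation}\label{ric}
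r'=(r-\beta_*)^2+\Big(\frac{\lambda_*}v-\beta_*^2\Big)-\epsilon(e^{-\tau})\,r.
\end{equation}
If $\lambda_*>v\beta_*^2$, the right-hand side exceeds a positive multiple of $1+r^2$ for large $\tau$, and $r$ blows up in finite time. Hence $\lambda_*=\kappa(\beta_*)$. Now \SSS\ means $\beta_*\geq1$, and $\kappa(1)=\varrho$. So $\lambda_0=\kappa(\beta_*\wedge1)$. Theorems \ref{thm:yag} and \ref{thm:class} then give i) and the case $\beta_*=0$.

It remains to prove ii). Fix $\delta>0$. For large $\tau$, the right-hand side of \eqref{ric} exceeds a positive multiple of $1+r^2$ whenever $|r-\beta_*|\ge\delta$. So $r$ eventually stays above $\beta_*-\delta$. It also stays below $\beta_*+\delta$, since it would otherwise blow up. Thus $r(\tau)\to\beta_*$, and $\psi_{\lambda_*}(x)=x^{\beta_*+o(1)}$ as $x\to0$.

Let $f_\mu$ be regularly varying at $0$ with index $\beta\in(0,1]$. The integrand of $I_\mu$ with respect to $\ddr x$ is $x^{\beta-\beta_*-1+o(1)}$ near $0$. So $I_\mu<\infty$ if $\beta>\beta_*$, and $I_\mu=\infty$ if $\beta<\beta_*$. Both $f'_\mu$ and $f''_\mu$ are monotone, so the monotone density theorem \cite[Section 1.7.3]{BGT} gives $xf_\mu'/f_\mu\to\beta$ and $xf_\mu''/f_\mu'\to\beta-1$ at $0$. Therefore $-\sA f_\mu/f_\mu\to\kappa(\beta)$.

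We apply Theorem \ref{thm:doa}-ii) when $\beta>\beta_*$, and Theorem \ref{thm:doa}-iii) when $\beta<\beta_*$. When $\beta=\beta_*$, one of the two applies, and both give the limit $\nu_{\kappa(\beta_*)}$.\qed

\end{document}
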